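\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\vc}{\mathbin{\tilde{\circ}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title{Signless Laplacian State Transfer on Vertex Complemented Coronae of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex complemented corona $G\vc H$ consists of $G$ and one copy of $H$ for each vertex $v$ of $G$, that copy being joined to all vertices of $G$ except $v$. We prove that $G\vc H$ has no signless Laplacian perfect state transfer whenever $G$ has an edge. Neither graph is assumed regular or connected. The special case in which $G=K_2$ and $H$ is regular confirms a conjecture of Zhu, Tian and Cui. For edgeless $G$ of order $n\ge4$, transfer occurs exactly when $H=K_1$ and $4\mid n$. For edgeless $G$ of order three, we characterize the regular graphs $H$ that give transfer and construct infinitely many. We also obtain a necessary and sufficient condition for pretty good state transfer for regular factors and an integral eigenvalue support.

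\emph{AMS classification:} 05C50; 15A18; 81P45

\emph{Keywords:} Perfect state transfer; Pretty good state transfer; Signless Laplacian; Vertex complemented corona
\end{abstract}

\section{Introduction}

A network of coupled spins can carry a quantum state from one site to another \cite{Bose,Christandl}. If the network is a graph $X$ with signless Laplacian matrix $Q(X)$, the corresponding quantum walk is $U(\tau)=\exp(-\mathrm{i}\tau Q(X))$. There is perfect state transfer (PST) between distinct vertices $a,b$ if $|U(\tau)_{ab}|=1$ for some $\tau$. There is pretty good state transfer (PGST) if $\sup_\tau|U(\tau)_{ab}|=1$; see \cite{Godsil1}. Unless another matrix is named, both terms refer to the signless Laplacian.

State transfer on coronae was studied by Ackelsberg et al., for the Laplacian matrix in \cite{Ack16} and for the adjacency matrix in \cite{Ack17}. The same two matrices were considered for vertex complemented coronae in \cite{WangL} and \cite{WangA}, respectively. In the Laplacian case the all-ones vector is always an eigenvector of the factors, and general nonexistence theorems are known \cite{Ack16,WangL}.

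For the signless Laplacian this holds only for regular factors. Earlier results include those on double cones \cite{Alvir}, coronae \cite{Tian} and $\mathcal Q$-graphs \cite{Zhang}. The closest work is that of Zhu, Tian and Cui \cite{Zhu}. For connected regular $G$ and regular $H$, they found spectral conditions that rule out PST in $G\vc H$. They excluded PST in $K_2\vc H$ when the order of $H$ is $1$ or a prime, complementing a result of \cite{Tian} for even order, and conjectured the same for every order. They also gave sufficient conditions for PGST in two settings: when $G$ has PST and $H$ is edgeless, and when $G$ is a cocktail party graph and $H=K_1$.

Our main result, Theorem 4.7, is that \emph{$G\vc H$ has no PST whenever $G$ has an edge}, for every graph $H$. The edge is needed. We settle all edgeless $G$ of order at least four, and Theorem 4.8 yields infinitely many graphs $\overline{K_3}\vc H$ with PST. Among graphs $G$ of order at least two, we leave unclassified only $\overline{K_2}$, whose corona is a disjoint union of two cones, and $\overline{K_3}$ with nonregular $H$. For PGST, Theorem 5.2 gives an exact criterion that does not require PST in $G$, and Theorem 5.4 removes all the side conditions from the cocktail party theorem of \cite{Zhu}.

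Periodicity, the tool used in \cite{Zhu}, cannot prove the main result, since $K_2\vc K_2$ has integral spectrum. Instead we locate eigenvalues of the corona in short intervals below the main eigenvalues of $H$, and we bound how many of them a vertex support can miss. Finding a nonintegral eigenvalue in a support is the strategy of \cite{Ack16}, and our comparison of sums of roots is in the spirit of \cite{Bridges}.

\section{Preliminaries}

Graphs are finite and simple, and $Q(X)$ is the sum of the adjacency and degree matrices of $X$. We write $\one$ and $J$ for the all-ones vector and matrix. If $X$ has order $N$, then
\begin{equation}\label{comp}
0\preceq Q(X)\preceq Q(X)+Q(\overline X)=(N-2)I+J .
\end{equation}
Let $F_\theta$ be the eigenprojectors of $Q(X)$. The support $\supp_X(a)=\{\theta:F_\theta\e_a\ne0\}$ is closed under algebraic conjugation. Vertices $a,b$ are strongly cospectral if $F_\theta\e_a=\pm F_\theta\e_b$ for all $\theta$. The sign then splits their common support into $\Lambda^+$ and $\Lambda^-$. For such vertices, every eigenvector $y$ has $|y_a|=|y_b|$, and every polynomial in $Q(X)$ has equal diagonal entries at $a$ and $b$. Also, $\e_b$ is a polynomial in $Q(X)$ applied to $\e_a$, so every automorphism fixing $a$ fixes $b$.

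We use the following form of the standard criterion, as in \cite{Zhu}.

\paragraph{Theorem 2.1.}(Godsil \cite{Godsil2}, Coutinho \cite{Coutinho}) Let $\supp_X(a)$ consist of $\theta_0>\dots>\theta_k$. There is PST between $a$ and $b$ if and only if the following hold.
\begin{enumerate}[(a)]
\item The vertices $a,b$ are strongly cospectral.
\item Either all $\theta_i$ are integers, and we put $\Delta=1$, or $\theta_i=\frac12(\kappa+\kappa_i\sqrt\Delta)$ for integers $\kappa,\kappa_i$ and a square-free $\Delta>1$.
\item With $g=\gcd\{(\theta_0-\theta_i)/\sqrt\Delta\}$, we have $\theta_i\in\Lambda^+$ exactly when $(\theta_0-\theta_i)/(g\sqrt\Delta)$ is even.
\end{enumerate}

For adjacency matrices, the gap bound in the next lemma is due to Coutinho, Juliano and Spier \cite{CJS}, and the argument modulo $2$ appears in \cite{Song}. We include a proof for $Q(X)$.

\paragraph{Lemma 2.2.} Suppose there is PST between $a$ and $b$. Then distinct elements of $\supp_X(a)$ differ by more than $1$. If the support is integral, then all its elements are even, and $Q(X)^N\e_a\equiv0\pmod 2$ for all large $N$.

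\begin{proof}
The case $\Delta>1$ is immediate, so let $\Delta=1$. The polynomial $\prod_{\theta\in\Lambda^\pm}(x-\theta)$, evaluated at $Q(X)$, annihilates $\e_a\pm\e_b$. These two vectors are equal and nonzero modulo $2$, so the two polynomials have a common root modulo $2$. Thus some odd multiple of $g$ is even. Hence $g$ is even, which gives the gap bound and shows that $(Q(X)-\theta_0I)^{k+1}\e_a\equiv0$. Multiplying by $\one^T$ and using $\one^TQ(X)\equiv0$, we find that $\theta_0$ is even.
\end{proof}

\paragraph{Theorem 2.3.}(Banchi et al.\ \cite{Banchi}) There is PGST between $a$ and $b$ if and only if they are strongly cospectral and $\sum_{\theta\in\Lambda^-}\ell_\theta$ is even for all integers $\ell_\theta$, $\theta\in\supp_X(a)$, with $\sum\ell_\theta=\sum\ell_\theta\theta=0$.

\paragraph{Theorem 2.4.}(See Richards \cite{Richards}) The square roots of distinct square-free positive integers are linearly independent over $\mathbb Q$.

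\section{Signless Laplacian of vertex complemented coronae}

From now on $G$ has order $n\ge2$, $H$ has order $m\ge1$, and
\[
X=G\vc H,\qquad p=n-1,\qquad c=(m-1)p,\qquad M=J-I\in\mathbb R^{n\times n}.
\]
Note that $M^2=I+(p-1)J$. A vertex $v$ of $G$ is written $(v,0)$ in $X$, and $(v,w)$ is the vertex $w$ in the copy of $H$ belonging to $v$. We work with
\[
\tQ=Q(X)-pI=\begin{pmatrix}Q(G)+cI&M\otimes\one^T\\ M\otimes\one&I\otimes Q(H)\end{pmatrix}.
\]

Let $\mu_1>\dots>\mu_d$ be the main eigenvalues of $Q(H)$, that is, those with $F_\mu(H)\one\neq0$. Then $\mu_1\le2(m-1)$ is the largest eigenvalue, the polynomial $P(z)=\prod_i(z-\mu_i)$ has integer coefficients, and $d=1$ exactly when $H$ is regular. Define
\[
f(z)=\sum_{i=1}^d\frac{F_{\mu_i}(H)\one}{z-\mu_i},\qquad \chi(z)=\one^Tf(z).
\]
The function $\chi\in\mathbb Q(z)$ is the signless Laplacian coronal of $H$ \cite{CuiTian}. Its residues are positive and have sum $m$. Each entry of $f$ has the form $f_w=P_w/P$, where $P_w$ is monic of degree $d-1$. For $z>\mu_1$,
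\begin{equation}\label{series}
f_w(z)=\sum_{j\ge0}\frac{\e_w^TQ(H)^j\one}{z^{j+1}}=\frac1z+\frac{2\deg_H(w)}{z^2}+\cdots>0 .
\end{equation}
Away from the poles of $\chi$, put
\begin{gather*}
\lambda(z)=z-c-\chi(z),\qquad \gamma(z)=-(p-1)\chi(z),\\
T(z)=(z-c)I-Q(G)-\chi(z)M^2=\lambda(z)I-Q(G)+\gamma(z)J .
\end{gather*}
The poles cut the line into $\I_0=(\mu_1,\infty)$ and $\I_i=(\mu_{i+1},\mu_i)$ for $1\le i\le d$, where $\mu_{d+1}=-\infty$. For a subspace $Y\subseteq\mathbb R^n$, let $T_Y(z)$ be the compression of $T(z)$ to $Y$.

\paragraph{Theorem 3.1.} For arbitrary $G$ and $H$ the following hold.
\begin{enumerate}[(a)]
\item We have $\sum_{z\in\I_i}\dim\ker T_Y(z)=\dim Y$. For $z_0\in\I_i$, the terms with $z\ge z_0$ add up to the number of nonpositive eigenvalues of $T_Y(z_0)$.
\item If $0\ne x\in\ker T(z)$, then $\hat x=(x,\,Mx\otimes f(z))$ is an eigenvector of $\tQ$ for $z$.
\item If $y\perp\one$ is an eigenvector of $Q(H)$ for $\nu$, then $(0,\e_v\otimes y)$ is an eigenvector of $\tQ$ for $\nu$.
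\end{enumerate}
The vectors in (b) and (c) span $\mathbb R^{V(X)}$.

\begin{proof}
We have $M^2\succeq I$ and $T'=I-\chi'M^2\succ0$. So each ordered eigenvalue of $T_Y(z)$ increases continuously and strictly from $-\infty$ to $\infty$ on $\I_i$, proving (a). Parts (b) and (c) follow by multiplication, using $(zI-Q(H))f(z)=\one$. They give orthogonal subspaces of dimensions $n(d+1)$ and $n(m-d)$.
\end{proof}

On each $\I_i$ the function $\lambda$ increases from $-\infty$ to $\infty$, with $\lambda'>1$. Reading off the second coefficient of $(\lambda-\theta)P$ gives
\begin{equation}\label{trace}
\sum_{z:\,\lambda(z)=\theta}z=c+\theta+\sum_{i=1}^d\mu_i .
\end{equation}
Let $\xi_i$ be the zero of $\lambda$ in $\I_i$. Put $C_i=[\xi_i,\mu_i)$ for $1\le i\le d$, and $C=\bigcup_iC_i$. Then $\lambda\ge0$ on $C$, and by (\ref{trace}) the total length of $C$ is
\[
\omega=\xi_0-c=\chi(\xi_0).
\]

\paragraph{Lemma 3.2.} Let $n\ge4$.
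\begin{enumerate}[(i)]
\item We have $\omega\le1$. Equality requires that $m=1$, or that $n=4$ and $H$ is complete.
\item On $C$ we have $\gamma\ge p-1\ge2$. If $H$ is nonregular, then $c-\mu_1\ge2p-3$, and $\gamma>2p$ on $C$.
\end{enumerate}

\begin{proof}
From $\chi(\xi_0)\le m/(\xi_0-\mu_1)$ we get $\omega(\omega+c-\mu_1)\le m$. Moreover $c-\mu_1\ge(m-1)(p-2)\ge m-1$, with equality throughout only in the listed cases. This proves (i).

If $m=1$, then $C=[-1,0)$ and $\gamma(z)=(p-1)/|z|$. If $m\ge2$, then on $C$
\[
\gamma(z)=(p-1)(c-z+\lambda(z))>(p-1)(c-\mu_1)\ge p-1 .
\]
A nonregular $H$ has either $m=3$ and $\mu_1\le3$, or $m\ge4$ and $c-\mu_1\ge3(p-2)$. In both cases $c-\mu_1\ge2p-3$. Finally, $(p-1)(2p-3)\ge2p$ for $p\ge3$.
\end{proof}

For a nonzero $s\in\mathbb Z^n$, let $W$ be the smallest $Q(G)$-invariant subspace containing $\one$ and $s$, and let $D=\dim W$. Call $z$ \emph{$s$-visible} if some $x\in\ker T(z)$ has $s^Tx\ne0$. Call $z$ \emph{$s$-hidden} if $W\cap s^\perp\cap\ker T(z)\ne0$. A point may have both properties.

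\paragraph{Lemma 3.3.} Let $n\ge3$ and $s^T\one\ne0$.
\begin{enumerate}[(i)]
\item The number of visible points plus the number of hidden points is $D$ in each $\I_i$, and at least $D-1$ in each $C_i$.
\item There are at most $D-1$ hidden points altogether, and they form a set closed under algebraic conjugation.
\end{enumerate}
In particular, if $D\ge2$ there are more than $2d$ visible points.

\begin{proof}
A nonzero $x\in W\cap s^\perp\cap\ker T(z)$ has $\one^Tx\neq0$. Otherwise it would be an eigenvector of $Q(G)$ orthogonal to $\one$ and $s$, hence orthogonal to $W$. So this intersection has dimension at most one. Both $W$ and $W^\perp$ are $T(z)$-invariant. Therefore $\dim\ker T_W(z)$ equals the number of the two properties, visible and hidden, that $z$ has. The quadratic form of $T(\xi_i)$ is nonpositive on $\one^\perp$, so (i) follows from Theorem 3.1(a).

For hidden $z$, normalize $x$ by $\one^Tx=1$, so that $(Q(G)-\lambda(z)I)x=\gamma(z)\one$. Put $\Pi=I-\one s^T/(s^T\one)$. Then $x$ is an eigenvector, for $\lambda(z)$, of $\Pi Q(G)$ acting on the $(D-1)$-dimensional space $W\cap s^\perp$. Suppose hidden points $z,z'$ have the same value $\lambda$. Then
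\[
\gamma(z)=x'^T(Q(G)-\lambda I)x=\gamma(z'),
\]
so $\chi(z)=\chi(z')$ and hence $z=z'$. This proves the bound. Being hidden is a rank condition on a matrix over $\mathbb Q(z)$, so it is preserved by conjugation. Finally, at least $D(d+1)-(D-1)=Dd+1$ points are visible.
\end{proof}

\paragraph{Lemma 3.4.} Let $n\ge4$ and $u\ne v$. If $s$ is one of
\[
\e_u-\e_v,\qquad \e_u+\e_v,\qquad M\e_v,\qquad M(\e_u+\e_v),
\]
then every $C_i$ contains an $s$-visible point.

\begin{proof}
Suppose $C_i$ contains none, and let $Y=s^\perp$. Then $\ker T(z)\subseteq\ker T_Y(z)$ for $z\in C_i$. The dimensions of the former kernels add up to at least $n-1$, because $T(\xi_i)$ is nonpositive on $\one^\perp$. Theorem 3.1(a) now gives $T_Y(\xi_i)\preceq0$.

In the four cases take $y\in Y$ to be, respectively,
\[
\one,\qquad \one-\e_u-\e_v,\qquad \e_v,\qquad p(\e_u+\e_v)-\one .
\]
Write $\gamma=\gamma(\xi_i)$. By (\ref{comp}), $y^TT(\xi_i)y\ge(\gamma-1)(\one^Ty)^2-(p-1)\|y\|^2$. The right side equals, respectively,
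\[
n\bigl((\gamma-1)n-p+1\bigr),\qquad (p-1)^2(\gamma-2),\qquad \gamma-p,\qquad (p-1)^2(\gamma-2p).
\]
By Lemma 3.2 the first number is positive, and so are the others if $H$ is nonregular.

Hence $H$ is regular and $s$ is one of the last three vectors. By Lemma 3.3 there are exactly $D-1\ge1$ hidden points, all in $C_1\subseteq[\mu_1-1,\mu_1)$. They are algebraic integers, closed under conjugation, and $\mu_1\in\mathbb Z$. So the product of the numbers $\mu_1-z$ over these points is a positive integer. This forces a single hidden point, namely $\xi_1=\mu_1-1$.

Thus $D=2$, the space $W\cap s^\perp$ is spanned by $y$, and $Q(G)y=\gamma(\one^Ty)\one$. In the second case the $u$-entry of $Q(G)y$ is at most $p-1=\one^Ty$. In the third it is at most $1=\one^Ty$. In the fourth, an entry outside $\{u,v\}$ is at most $2(p-2)<2\,\one^Ty$. Each case contradicts $\gamma\ge2$.
\end{proof}

A vertex is \emph{dominating} if it is adjacent to all other vertices.

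\paragraph{Lemma 3.5.} Let $n\ge4$, let $H$ be nonregular, and let $s=M\e_v$. Let $h$ be the number of $s$-hidden points in $C$. If $v$ is isolated or dominating in $G$, then $h=0$. If $D=3$, then $h\le1$.

\begin{proof}
The normalized vector $x$ of a hidden point $z\in C$ has $x_v=1$ and $\sum_{j\ne v}x_j=0$. The $v$-entry of $T(z)x=0$ gives
\begin{equation}\label{big}
\sum_{j\sim v}x_j=\lambda(z)+\gamma(z)-\deg_G(v)>p .
\end{equation}
If $v$ is isolated or dominating, the left side is zero, so $h=0$.

Now let $D=3$, and suppose that $v$ has $k\ge1$ neighbours and $l=p-k\ge1$ non-neighbours. Let $\one_N,\one_R$ be the indicator vectors of these two sets. Then $W$ is spanned by $\e_v,\one_N,\one_R$. Since $Q(G)\one\in W$, the degrees take constant values $d_N,d_R$ on the two sets. The space $W\cap s^\perp$ has the basis $\e_v$, $q=\one_N/k-\one_R/l$. In this basis the matrix $(b_{ij})$ of $\Pi Q(G)$ has
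\[
b_{21}=\frac{kl}{p},\qquad b_{12}=1-\frac{2d_N-2d_R-1}{p}\in\frac1p\mathbb Z .
\]
Two hidden points in $C$ would give distinct eigenvectors $\e_v+t_1q$ and $\e_v+t_2q$, with $t_1,t_2>p$ by (\ref{big}). Both $t_j$ solve $b_{21}+b_{22}t=t(b_{11}+b_{12}t)$, so $b_{21}=-b_{12}t_1t_2$. Thus $b_{12}\neq0$ and $kl\ge t_1t_2>p^2$, which is impossible.
\end{proof}

We record one explicit computation. Suppose that a vertex $o$ of $G$ is isolated ($\varepsilon=0$) or dominating ($\varepsilon=1$), and that $G-o$ is $r$-regular. Put
\[
A=\lambda-\varepsilon(p-1),\qquad B=\lambda-2r+\varepsilon(p-1),\qquad \beta=\varepsilon+(p-1)\chi .
\]
For $x=x_1\e_o+x_2M\e_o$, the equation $T(z)x=0$ reads $Ax_1=\beta(x_1+px_2)=Bx_2$. It has a nonzero solution exactly when
\begin{equation}\label{det}
AB-\beta(pA+B)=0 .
\end{equation}

\section{Signless-Laplacian-PST}

In Lemmas 4.1--4.6 we assume that $X$ has PST between $a$ and $b$. Let $S$ and $S^\pm$ be the sets $\supp_X(a)$ and $\Lambda^\pm$ shifted by $-p$, so that they consist of eigenvalues of $\tQ$. Let $y$ be an eigenvector for $z$. If $y_a\ne0$, then $z\in S$, and if $y_a\pm y_b\ne0$, then $z\in S^\pm$. In particular, for $a=(v,w)$,
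\begin{equation}\label{vis}
\text{every $M\e_v$-visible point lies in $S$ or is a zero of $P_w$.}
\end{equation}
Recall that $P_w$ has at most $d-1$ zeros, none of them in $\I_0$.

\paragraph{Lemma 4.1.} $G\ne K_2$.

\begin{proof}
For $G=K_2$ we have $T=\lambda I-Q(G)$. Let $\xi_i'\in\I_i$ satisfy $\lambda(\xi'_i)=2$. The kernels of $T(\xi_i)$ and $T(\xi_i')$ contain $(1,-1)^T$ and $(1,1)^T$, respectively. So all these points lie in $S$, except for zeros of $P_w$ when $a=(v,w)$. At least two of the $d+1$ pairs $\xi_i<\xi_i'$ therefore lie in $S$. But $\sum_{i=0}^d(\xi_i'-\xi_i)=2$ by (\ref{trace}), contradicting Lemma 2.2.
\end{proof}

\paragraph{Lemma 4.2.} Let $n\ge3$. If $a=(u,0)$ and $b=(v,w)$ with $w\in V(H)$, then $m=1$ and $G$ is edgeless.

\begin{proof}
From $\tQ_{aa}=\tQ_{bb}$ we get $\deg_G(u)+(m-1)p=\deg_H(w)\le m-1$. Thus $m=1$ and $u$ is isolated. Now $\tQ\e_a=(0,M\e_u)$ and $\tQ\e_b=(M\e_v,0)$, so
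\[
0=(\tQ^3)_{aa}=(\tQ^3)_{bb}=(M\e_v)^TQ(G)M\e_v .
\]
Every edge of $G$ contributes at least $1$ to the last expression.
\end{proof}

\paragraph{Lemma 4.3.} Let $n\ge3$. If $a=(v,w)$ and $b=(v,w')$ lie in the same copy of $H$, then every $z\in S$ is an integer with $z\equiv p\pmod2$.

\begin{proof}
We have $|P_w|=|P_{w'}|$ at every $M\e_v$-visible point, hence at more than $2d$ points. Both polynomials are monic of degree $d-1$, so $P_w=P_{w'}$. Thus $\e_w-\e_{w'}$ is orthogonal to every $F_\mu(H)\one$. Choose $\nu$ with $y=F_\nu(H)(\e_w-\e_{w'})\ne0$. Then $y\perp\one$ and $y_w\ne y_{w'}$, so $\nu\in S$. Every conjugate of $\nu$ also has an eigenvector orthogonal to $\one$, and so is at most $m-2$ by (\ref{comp}).

Suppose $\Delta>1$ in Theorem 2.1, and let a prime denote conjugation in $\mathbb Q(\sqrt\Delta)$. Then $z+z'$ is constant on $S$. Since $X$ is connected, the largest eigenvalue $\rho$ of $\tQ$ lies in $S$. The positive vector $y_0=(m\one,\one\otimes\one)$ satisfies $\tQ y_0\ge mp\,y_0$ entrywise, so $\rho\ge mp$. Also $\rho'\ge-p$, because $Q(X)\succeq0$. Hence
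\[
2(m-2)\ge\nu+\nu'=\rho+\rho'\ge(m-1)p\ge2(m-1),
\]
a contradiction. So $S$ is integral, and Lemma 2.2 gives the parity.
\end{proof}

\paragraph{Lemma 4.4.} If $n=3$, then $G$ is edgeless.

\begin{proof}
Suppose $G$ has an edge. By Lemma 4.2, either $a,b$ have different first coordinates or they lie in the same copy of $H$.

Let $G=K_3$. In the first case some automorphism fixes $a$ and moves $b$, which is impossible. In the second case let $a=(v,w)$, choose $u\ne v$, and put $x=\e_u+\e_v$, $y_1=(x,0)$ and $y_2=(0,x\otimes\one)$. Modulo $2$,
\[
Q(X)y_1\equiv y_1+y_2,\qquad Q(X)y_2\equiv my_1 .
\]
So $t_N=\e_a^TQ(X)^Ny_1$ satisfies $t_0\equiv0$, $t_1\equiv1$ and $t_{N+2}\equiv t_{N+1}+mt_N$. For either parity of $m$, infinitely many $t_N$ are odd. This contradicts Lemmas 4.3 and 2.2.

Now let $G$ be $K_1\cup K_2$ or $P_3$. Let $o$ be its isolated or dominating vertex, and let $u,v$ be the other two. In (\ref{det}), the triple $(A,B,\beta)$ is $(\lambda,\lambda-2,\chi)$ or $(\lambda-1,\lambda+1,1+\chi)$, respectively.

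Suppose the first coordinates of $a,b$ differ. The automorphism exchanging $u$ and $v$ shows that neither coordinate is $o$. On $\I_0$, the left side of (\ref{det}) is positive where $\lambda=0$ and negative where $\lambda=1$. So it vanishes at some $z\in\I_0$ with $0<\lambda(z)<1$. The kernel vector with $(x_1,x_2)=(B,A)$ has $x_u=x_v=A\ne0$ and $(Mx)_u=(Mx)_v=A+B\ne0$. Thus $z\in S$. Also, $\e_u-\e_v$ is an eigenvector of $Q(G)$ for some $\theta\in\{0,1\}$, so the point $z^*\in\I_0$ with $\lambda(z^*)=\theta$ lies in $S$. As $\lambda'>1$, we get $0<|z-z^*|<1$, contradicting Lemma 2.2.

Suppose finally that $a,b$ lie in the same copy. With $\rho$ as before, $\zeta=\rho-c$ is an integer. By Theorem 3.1, $\rho\in\I_0$ and the Perron vector is $\hat x$, where $x>0$ and $x_u=x_v$. So $\zeta$ is the largest eigenvalue of $Q(G)+\chi(\rho)M^2$. It exceeds the largest eigenvalue $q$ of $Q(G)$, which is $2$ or $3$, respectively. At $\rho$, equation (\ref{det}) becomes
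\[
4\chi^2-(5\zeta-4)\chi+\zeta(\zeta-q)=0 .
\]
Since $\chi(\rho)$ is rational, the discriminant is a square. For $q=2$ it is $9\zeta^2-8\zeta+16$, which lies strictly between $(3\zeta-2)^2$ and $(3\zeta)^2$ and differs in parity from $(3\zeta-1)^2$. For $q=3$ it is $9\zeta^2+8\zeta+16$, which lies strictly between $(3\zeta+1)^2$ and $(3\zeta+2)^2$. Neither is a square.
\end{proof}

\paragraph{Lemma 4.5.} Let $n\ge4$. Then $a,b$ are not both in $G$, and they are not in two different copies of $H$.

\begin{proof}
By Lemmas 2.2 and 3.2, each $C_i$ contains at most one point of $S$. If $a=(u,0)$ and $b=(v,0)$, Lemma 3.4 with $s=\e_u\pm\e_v$ puts a point of $S^+$ and a point of $S^-$ in $C_1$. This is a contradiction.

Let $a=(u,w)$ and $b=(v,w')$ with $u\ne v$. If $P_w=P_{w'}$, choose a $C_i$ containing no zero of $P_w$. Lemma 3.4 with $s=M(\e_u\pm\e_v)$ gives the same contradiction there, since $M(\e_u-\e_v)=\e_v-\e_u$. So it suffices to prove that $P_w=P_{w'}$. For $d\le2$ this follows from (\ref{series}), because $\deg_H(w)=\deg_H(w')$.

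Let $d\ge3$, take $s=M\e_u$, and let $h$ count the hidden points in $C$. By (\ref{vis}), $C$ contains at most $d+(d-1)$ visible points. Lemma 3.3 gives
\begin{equation}\label{count}
d(D-1)-h\le2d-1,\qquad h\le D-1,
\end{equation}
and so $D\le3$.

Let $x\in W^\perp$ be an eigenvector of $Q(G)$ for $\theta$, and choose $z\in\I_0$ with $\lambda(z)=\theta$. Then $x\in\ker T(z)$ and $\hat x_a=0$. Hence $\hat x_b=-x_vf_{w'}(z)=0$, so $x_v=0$. It follows that $\e_v\in W$. Thus $D=3$, the space $W$ is spanned by $\one,\e_u,\e_v$, and $h\ge1$ by (\ref{count}). By Lemma 3.5, $u$ is neither isolated nor dominating. By symmetry, neither is $v$.

Since $W$ is invariant, each of $u,v$ is adjacent to all or none of the remaining $n-2$ vertices. By the last paragraph, both are adjacent to none if $u\sim v$, and both are adjacent to all otherwise. So exchanging $u$ and $v$ is an automorphism of $G$, and it commutes with $T(z)$. At each visible point we may then choose a symmetric or antisymmetric kernel vector with $|(Mx)_u|=|(Mx)_v|\ne0$. Thus $|P_w|=|P_{w'}|$ at more than $2d$ points, and $P_w=P_{w'}$.
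\end{proof}

\paragraph{Lemma 4.6.} Let $n\ge4$. Then $a,b$ are not in the same copy of $H$.

\begin{proof}
Suppose $a=(v,w)$ and $b=(v,w')$, so that $m\ge2$ and Lemma 4.3 applies. The case $H=K_m$ with $m\ge3$ is excluded by an automorphism. If $H=K_2$, then $0\in S$, so $p$ is even and $n\ne4$. Hence $\omega<1$ by Lemma 3.2.

Each $C_i$ contains at most one point of $S$. If each contained a point $z_i\in S$, then $\sum_i(\mu_i-z_i)$ would be an integer in $(0,\omega]$. So $|S\cap C|\le d-1$. Take $s=M\e_v$. By (\ref{vis}), $C$ contains at most $2(d-1)$ visible points. Lemma 3.4 now forces $d\ge2$, so $H$ is nonregular and $m\ge3$. With $h$ as in Lemma 3.5, Lemma 3.3 gives
\[
d(D-1)-h\le2(d-1),\qquad h\le D-1 .
\]
Thus $D\le3$, and $D=3$ would require $h=2$, contrary to Lemma 3.5. So $W$ is spanned by $\one$ and $\e_v$. Consequently $v$ is isolated or dominating, $G-v$ is $r$-regular for some $r\le p-1$, and (\ref{det}) holds at every visible point. There are three cases.

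\medskip\noindent\emph{Case 1: $G=K_n$.} Let $z\in\I_0$ satisfy $\lambda(z)=p-1$. Then $\ker T(z)\supseteq\one^\perp$, so $z\in S$. But $z-c-(p-1)=\chi(z)\in(0,\omega]$, so $z$ is not an integer.

\medskip\noindent\emph{Case 2: $v$ is dominating and $G\ne K_n$.} Put $\delta=2(p-1-r)$, so that $2\le\delta\le2(p-1)$ and $B=A+\delta$. Some $C_i$ contains no zero of $P_w$, and by Lemma 3.4 it contains a visible point $z\in S$. Define
\[
t=p-1+c-z,\qquad K=(p-1)t-1,\qquad y=-p^2A .
\]
By Lemma 3.2(ii), the integer $t$ is at least $3(p-1)$, so $K>2(p-1)^2$. Since $\lambda(z)\ge0$, we have $y\le p^2(p-1)$. Substituting $\beta=-K+(p-1)y/p^2$ into (\ref{det}) gives
\[
\phi(y):=y(y-\delta p)+K(\delta p^2-ny)=0 .
\]
As $y$ is rational and $\phi$ is monic with integer coefficients, $y$ is an integer. With $y_0=\delta(p-1)$,
\[
\phi(y_0+j)=(y_0+j)(j-\delta)+K(\delta-nj).
\]
Hence $\phi(y_0)>0>\phi(y_0+2)$. The roots of $\phi$ have sum $\delta p+Kn$, so the larger root exceeds $Kn>p^2(p-1)$. Therefore $y=y_0+1$, that is,
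\[
K(\delta-n)=(y_0+1)(\delta-1).
\]
The right side is odd, so $n$ and $K$ are odd. Then $p$, $c$ and $t$ are even, and $z=p-1+c-t$ is odd. This contradicts $z\equiv p\pmod 2$.

\medskip\noindent\emph{Case 3: $v$ is isolated.} Let $z$ be the least point of $\I_0$ at which $T_W(z)$ is singular. Then $T_W(z)\preceq0$. Put $\zeta=z-c$ and $\chi=\chi(z)>0$. We have $T(z)\e_v\ne0$, since its entries outside $v$ equal $-(p-1)\chi$. It follows that $\zeta-p\chi=\e_v^TT(z)\e_v<0$ and that $z$ is visible. So $z\in S$. Being an eigenvalue of $Q(G)+\chi M^2$, the integer $\zeta$ is positive. Since $m,p\ge3$,
\[
\chi<\frac{m}{z-\mu_1}\le\frac{m}{(m-1)(p-2)+1}\le\frac3{2p-3}\le\frac{2p+3}{p^2}.
\]
In terms of $k=p^2\chi-p\zeta>0$, equation (\ref{det}) becomes
\begin{equation}\label{iso}
k\bigl(k+2rp-\zeta(p-1)^2\bigr)=\zeta^2p(p-1)^2 .
\end{equation}
So the rational number $k$ is an integer, and $k+p\zeta\le2p+2$.

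If $\zeta\ge2$, then $k\le2$ and the left side of (\ref{iso}) is at most $4p$, which is too small. Hence $\zeta=1$ and $k\le p+2$. The congruence $z=1+(m-1)p\equiv p\pmod2$ makes $p$ odd, and then (\ref{iso}) makes $k$ even. If $k\le p-3$, the left side is at most $(p-3)(p^2+p-4)<p(p-1)^2$. If $k=p-1$, reduction modulo $p$ gives $p\mid2$. If $k=p+1$, reduction modulo $p+1$ gives $p+1\mid4$, so $p=3$ and (\ref{iso}) reads $24r=12$. All of these are impossible.
\end{proof}

We can now state the main result.

\paragraph{Theorem 4.7.} Let $G$ be any graph of order $n\ge2$, and let $H$ be any graph.
\begin{enumerate}[(i)]
\item If $G$ has an edge, then $G\vc H$ has no signless Laplacian PST between any two vertices.
\item If $G$ is edgeless and $n\ge4$, then $G\vc H$ has signless Laplacian PST if and only if $H=K_1$ and $4\mid n$.
\end{enumerate}

\begin{proof}
Lemmas 4.1 and 4.4 cover $n=2$ and $n=3$. For $n\ge4$, Lemmas 4.2, 4.5 and 4.6 show that PST requires $G=\overline{K_n}$ and $H=K_1$.

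It remains to examine $\overline{K_n}\vc K_1$, which we do for all $n\ge3$. By automorphisms, the only possible partner of $(v,0)$ is $(v,w)$, and conversely. These two vertices are strongly cospectral, with $S^+=\{p,-1\}$ and $S^-=\{1,-p\}$. Here $g=\gcd(p-1,2)$, and Theorem 2.1(c) holds exactly when $p\equiv3\pmod4$.
\end{proof}

The graph $\overline{K_n}\vc K_1$ is $K_{n,n}$ minus a perfect matching. It is distance-regular, so its PST already falls under \cite{CGGV}. The new content of (ii) is that no other $H$ works. For $n=3$ other graphs do work.

\paragraph{Theorem 4.8.} Let $H$ have order $m$ and a $k$-regular complement. Put $\alpha_1=\sqrt{k^2+m}$ and $\alpha_2=\sqrt{k^2+4m}$. Then $\overline{K_3}\vc H$ has PST if and only if $\alpha_1,\alpha_2$ are integers and $H$ has PST at a time $\tau$ for which all four numbers $\tau(k\pm\alpha_j)$ lie in $2\pi\mathbb Z$.

\begin{proof}
By automorphisms, Lemma 4.2 and the end of the preceding proof, only pairs $a=(v,w)$, $b=(v,w')$ need be considered. Here $c-\mu_1=2k$, and $M^2$ has eigenvalues $1$ and $4$. So $T(z)$ is singular exactly at the four points $z=\mu_1+k\pm\alpha_j$, and the vector $(0,\e_v\otimes\one)$ has nonzero spectral components exactly at these points. By (\ref{vis}) and Lemma 4.3, PST requires $\alpha_1,\alpha_2\in\mathbb Z$, which we now assume.

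Write $\e_w=\one/m+y$ and $\e_{w'}=\one/m+y'$. By Theorem 3.1, $e^{-\mathrm i\tau\tQ}\e_a=\eta\e_b$ holds if and only if
\[
e^{-\mathrm i\tau z}=\eta\ \text{ at the four points},\qquad e^{-\mathrm i\tau Q(H)}y=\eta y'.
\]
The first condition makes $n_j=\tau\alpha_j/\pi$, $j=1,2$, integers of equal parity. The rational number $n_0=\tau k/\pi$ satisfies $3n_0^2=4n_1^2-n_2^2$, so it is an integer of that parity too. Thus the first condition is equivalent to $\tau(k\pm\alpha_j)\in2\pi\mathbb Z$ together with $\eta=e^{-\mathrm i\tau\mu_1}$. The second condition then says that $e^{-\mathrm i\tau Q(H)}\e_w=\eta\e_{w'}$. Finally, PST in a regular graph $H$ always has phase $e^{-\mathrm i\tau\mu_1}$, as multiplication by $\one^T$ shows.
\end{proof}

\paragraph{Example 1.} For odd $j\ge1$, take $k=10j$ and $m=96j^2$. Then $\alpha_1=14j$ and $\alpha_2=22j$, and $k\pm\alpha_1$, $k\pm\alpha_2$ are multiples of $4$. Let $\overline H$ be the disjoint union of the cocktail party graph $\overline{(5j+1)K_2}$ and a $10j$-regular circulant on the remaining vertices. Since $5j+1$ is even, the first component has PST at time $\pi/2$ \cite{CGGV}. The matrix $J$ commutes with $Q(\overline H)$, and $e^{-\mathrm i\pi J/2}=I$ because $4\mid m$. By (\ref{comp}), $H$ also has PST at time $\pi/2$, and hence so does $\overline{K_3}\vc H$. For $j=1$ this is a connected graph on $291$ vertices.

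\section{Signless-Laplacian-PGST}

In this section $G$ is connected and $r$-regular with $n\ge4$, and $H$ is regular. Put $c'=c-\mu_1$. For the eigenvalues $\theta$ of $Q(G)$ define
\[
R_\theta=\sqrt{(\theta+c')^2+4m}\quad(\theta\ne2r),\qquad R_{2r}=\sqrt{(2r+c')^2+4mp^2}.
\]
The $\theta$-eigenspace lies in $\ker T(z)$ exactly for $z=z_\theta^\pm=\mu_1+\frac12(\theta+c'\pm R_\theta)$, in agreement with \cite{Zhu}.

These points are distinct. Indeed, $\lambda(z^\pm_\theta)=\theta$ for $\theta\ne2r$. If such a point $z$ were also one of $z_{2r}^\pm$, then $2r-\theta=n\gamma(z)$. This would force $z\in C$ and so $2r\ge2n$, which is false. By Theorem 3.1, $(u,0)$ and $(v,0)$ are therefore strongly cospectral exactly when $u$ and $v$ are strongly cospectral in $G$. Both points $z_\theta^\pm$ then inherit the sign of $\theta$. Below, $\Lambda^-$ refers to $u,v$ in $G$.

Apply Theorem 2.3, and write $\sigma_\theta$ and $\delta_\theta$ for the sum and difference of the coefficients of $z^+_\theta$ and $z_\theta^-$. For strongly cospectral $u,v$, PGST fails exactly when there are integers $\sigma_\theta\equiv\delta_\theta\pmod2$, for $\theta\in\supp_G(u)$, such that
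\begin{equation}\label{rel}
\sum_\theta\sigma_\theta=0,\qquad \sum_\theta\sigma_\theta(2r-\theta)=\sum_\theta\delta_\theta R_\theta,\qquad \sum_{\theta\in\Lambda^-}\sigma_\theta\ \text{is odd}.
\end{equation}

\paragraph{Lemma 5.1.} Let $m\ge2$, and let $H$ be noncomplete if $n=4$. For every integer eigenvalue $\theta\ne2r$, the number $R_\theta$ is irrational. For two such eigenvalues $\theta'<\theta$, so is $R_\theta R_{\theta'}$.

\begin{proof}
By Lemma 3.2, the algebraic integer $z_\theta^-$ lies in $C\subset(\mu_1-1,\mu_1)$, so it is irrational. This gives the first claim.

Put $x=\theta'+c'\ge(m-1)(n-3)$ and $j=\theta-\theta'$. By (\ref{comp}), $0\le\theta'<\theta\le n-2$. We have
\[
(R_\theta R_{\theta'})^2=\bigl(x(x+j)+4m\bigr)^2+4mj^2 .
\]
If this is a square, then parity gives $mj^2>x(x+j)+4m$. This inequality fails when $x\ge(m-1)j$. So $j>n-3$, which means $\theta'=0$ and $\theta=n-2$. The eigenvalue $0$ makes $G$ bipartite, with parts of size $n/2$. By (\ref{comp}), the eigenvalue $n-2$ makes $Q(\overline G)$ singular, so $\overline G$ has a bipartite component. That component contains a clique of order $n/2$. Thus $n=4$ and $j=2$, and the inequality fails again.
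\end{proof}

\paragraph{Theorem 5.2.} Let $G$ and $H$ be as in Lemma 5.1. Suppose that $\supp_G(u)$ is integral, and put $g=\gcd\{2r-\theta:\theta\in\supp_G(u)\}$. Then $G\vc H$ has PGST between $(u,0)$ and $(v,0)$ if and only if $u,v$ are strongly cospectral in $G$ and no $\theta\in\Lambda^-$ has both of the following properties:
\begin{enumerate}[(i)]
\item $(2r-\theta)/g$ is even;
\item $R_{2r}/R_\theta$ is a quotient of two odd integers.
\end{enumerate}

\begin{proof}
We may assume that $u,v$ are strongly cospectral. Suppose (\ref{rel}) holds, and choose $\theta\in\Lambda^-$ with $\sigma_\theta$ odd. Then $\theta\ne2r$ and $\delta_\theta\ne0$. By Lemma 5.1 and Theorem 2.4, we have $\delta_\theta R_\theta+\delta_{2r}R_{2r}=0$, and every other $\delta_{\theta'}$ is zero. So every other $\sigma_{\theta'}$ is even, and the first equation of (\ref{rel}) makes $\sigma_{2r}$ and $\delta_{2r}$ odd. This gives (ii). Dividing the second equation by $g$ and reducing modulo $2$ gives (i).

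Conversely, let $\theta\in\Lambda^-$ satisfy (i) and (ii). By (i), there are integers $k_{\theta'}$ with
\[
2r-\theta=2\sum_{\theta'\ne2r}k_{\theta'}(2r-\theta').
\]
Put $\sigma_\theta=1-2k_\theta$, and put $\sigma_{\theta'}=-2k_{\theta'}$ for $\theta'\ne\theta,2r$. Let $\sigma_{2r}$ be the odd integer that makes the total zero. By (ii), choose odd $\delta_\theta,\delta_{2r}$ with $\delta_\theta R_\theta+\delta_{2r}R_{2r}=0$, and let the other $\delta_{\theta'}$ be zero. Then (\ref{rel}) holds.
\end{proof}

\paragraph{Corollary 5.3.} Let $G$ and $H$ be as in Lemma 5.1. If $G$ has PST between $u$ and $v$, then $G\vc H$ has PGST between $(u,0)$ and $(v,0)$.

\begin{proof}
If $\Delta>1$ in Theorem 2.1, then $\supp_G(u)$ would be symmetric about its largest element $2r$, which is impossible. So the support is integral, and Theorem 2.1(c) excludes property (i).
\end{proof}

For these graphs, Corollary 5.3 removes two hypotheses of \cite[Theorem 5.1]{Zhu}: that $H$ is edgeless, and that $R_{2r}$ is irrational. Our last theorem removes the side conditions of \cite[Theorem 5.2]{Zhu}.

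\paragraph{Theorem 5.4.} Let $l\ge2$, and let $u,v$ be antipodal vertices of $\overline{lK_2}$. Then $\overline{lK_2}\vc K_1$ has PGST between $(u,0)$ and $(v,0)$.

\begin{proof}
Put $x=l-1$. The vertices $u,v$ are strongly cospectral, with $\Lambda^+=\{4x,2x-2\}$ and $\Lambda^-=\{2x\}$. Moreover,
\[
R_{2x}=2\sqrt{x^2+1},\quad R_{2x-2}=2\sqrt{(x-1)^2+1},\quad R_{4x}=2\sqrt{8x^2+4x+1}.
\]
Let $\Delta>1$ be the square-free part of $x^2+1$. It suffices to show that neither of the other radicands has square-free part $\Delta$. For then the second equation of (\ref{rel}) forces $\delta_{2x}=0$, so $\sigma_{2x}$ is even.

One of $x^2+1$ and $(x-1)^2+1$ is odd and the other is $2$ modulo $4$, so their square-free parts differ.

Suppose $8x^2+4x+1$ has square-free part $\Delta$. Then $\Delta$ is odd, so $x$ is even. Hence $8x^2+4x+1\equiv1\pmod8$, and so $\Delta\equiv1\pmod 8$. Next, $\Delta$ divides $(8x^2+4x+1)-8(x^2+1)=4x-7$. It therefore divides $16(x^2+1)-(4x-7)(4x+7)=65$. Thus $\Delta=65$, and $x^2-65y^2=-1$ for some positive integer $y$. The positive solutions of this Pell equation are given by $x+y\sqrt{65}=(8+\sqrt{65})^{2j+1}$. So $x\equiv\pm8\pmod{65}$, which contradicts $65\mid4x-7$.
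\end{proof}

\end{document}
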